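\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The short cycles of a transitive group obey only the orbit-counting lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_k$ be the number of $k$-cycles in a random element of a finite transitive permutation group. We determine all limits of the joint distribution of $(c_1,\ldots,c_K)$: they are the distributions on $\N^K$ whose first coordinate has mean at most $1$. Every one of them is already a limit for solvable groups. In particular, solvable groups can imitate the independent Poisson cycle counts of $S_n$. We draw consequences for monodromy groups and Galois groups.
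\end{abstract}

\maketitle

\section{Introduction}

\subsection{Short cycles in permutation groups}

Let $\N=\{0,1,2,\ldots\}$, and let $c_k(g)$ be the number of $k$-cycles of a permutation $g$. For a finite permutation group $G$, let $\nu_K(G)$ be the distribution of $(c_1(g),\ldots,c_K(g))$ for uniformly random $g\in G$. Distances and limits of distributions are taken in total variation.

\begin{theorem}
\label{T:main}
Let $K\ge1$, and let $\nu$ be a probability distribution on $\N^K$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item the first coordinate has mean at most $1$ under $\nu$;
\item $\nu$ is a limit of distributions $\nu_K(G)$ with $G$ transitive;
\item $\nu$ is a limit of distributions $\nu_K(G)$ with $G$ transitive and solvable.
\end{enumerate}
\end{theorem}

By the orbit-counting lemma, $c_1$ has mean $1$ in every transitive group, so Fatou's lemma gives (ii)$\Rightarrow$(i). The content of the theorem is (i)$\Rightarrow$(iii).

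Goncharov \cite{Gon} proved that $\nu_K(S_n)$ tends to the product of the Poisson distributions with means $1,1/2,\ldots,1/K$. Poonen and Slavov \cite{PS} proved that the exact value of a single statistic, the proportion of derangements, singles out $S_n$ among all its subgroups. Theorem~\ref{T:main} shows that if any fixed error is allowed, then all the short cycle counts together cannot tell $S_n$, or any other transitive group, from a solvable group.

The closest earlier result that we know is the theorem of Boston et al.\ \cite{Bos} that the proportions of derangements in transitive groups are dense in $[0,1]$; it concerns the one probability that $c_1=0$. Full limit laws have been determined for particular families. Diaconis, Fulman, and Guralnick \cite{DFG} classified the limit laws of $c_1$ for primitive actions of symmetric groups, and Diaconis and Tung \cite{DT} found compound Poisson limits for the cycle counts of $\Gamma\wr S_n$. See \cite{Har} for a recent survey on derangements. We know of no earlier description of the set of all limits, even for $K=1$.

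The main difficulty is that there is no evident way to take a convex combination of two such laws: disjoint unions lose transitivity, product actions multiply fixed point counts, and wreath products compound them. We get around this by proving a statement about linear actions, in which $V^h$ denotes the set of vectors fixed by $h$.

\begin{theorem}
\label{T:modules}
Every probability distribution on the positive integers is a limit of distributions of $|V^h|$, where $H$ is a finite solvable group, $V$ is a finite $\Z H$-module, and $h\in H$ is uniformly random.
\end{theorem}

\begin{remark}
\label{R:Gamma}
In (iii) we may require the degree to tend to infinity. We may also replace ``solvable'' by ``an extension of $\Gamma$ by a solvable group'', for any prescribed finite group $\Gamma$. Indeed, let $\AGL_1(\ell)\wr\Gamma$ act on $\F_\ell^{\Gamma}$, with $\ell$ a large prime. The linear part of a random element is a monomial matrix whose cycle products are uniform in $\F_\ell^\times$, so with probability $1-O(|\Gamma|K^2/\ell)$ it has no eigenvalue of order at most $K$. The element then has exactly one point of period at most $K$. Thus taking the product action with this group changes $\nu_K$ by $O(|\Gamma|K^2/\ell)$.
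\end{remark}

\begin{remark}
The distributions converge, but their moments need not. The fifth factorial moment of $c_1$ is the number of orbits on $5$-tuples of distinct points. It equals $1$ for the Poisson law of mean $1$, and is at least $2$ for every solvable group of degree at least $5$. Our groups have enormous degree and are imprimitive in general. We obtain no useful rate of convergence, and we do not determine the limits for primitive groups.
\end{remark}

\subsection{Application to monodromy}

Let $\pi\colon X\to Y$ be a finite \'etale cover of degree $n$ over $\F_q$. For $y\in Y(\F_q)$, the closed points of degree $k$ in $\pi^{-1}(y)$ correspond to the $k$-cycles of the Frobenius element at $y$. Poonen and Slavov deduced from their theorem that, for large $q$, the monodromy group is $S_n$ as soon as the density of $\pi(X(\F_q))$ in $Y(\F_q)$ agrees with the generic density to within roughly $1/n!$. One might hope to trade this precision for information about the fibers: how many rational points they have, and how many points over small extensions. If the precision and the degrees of the extensions are to be independent of $n$, this is impossible.

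\begin{corollary}
\label{C:covers}
Given $K$ and $\epsilon>0$, there exist $n\ge5$ and a degree~$n$ finite \'etale cover $\pi\colon X\to Y$ of schemes of finite type over $\Z$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item Over every $\F_q$, both $X$ and $Y$ are geometrically integral, and the geometric and arithmetic monodromy groups are solvable.
\item For large $q$ and uniformly random $y\in Y(\F_q)$, the joint distribution of the numbers of closed points of degrees $1,\ldots,K$ in $\pi^{-1}(y)$ is within $\epsilon$ of $\nu_K(S_n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Goncharov's theorem, Theorem~\ref{T:main}, and Remark~\ref{R:Gamma} give $n\ge5$ and a solvable transitive $G\le S_n$ with $\nu_K(G)$ within $\epsilon/2$ of $\nu_K(S_n)$. Let $U\subset\mathbb{A}^n_\Z$ be the locus where the coordinates are distinct. Then $G$ acts freely on $U$. Put $Y=U/G$ and $X=U/G_1$, where $G_1$ is a point stabilizer. Both monodromy groups are $G$, which proves (a).

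If $g$ lies in the conjugacy class $C$ of $G$, the number of $y\in Y(\F_q)$ with Frobenius class $C$ is $|C|/|G|$ times the number of $x\in U(\overline{\F}_q)$ with $x^q=gx$. The solutions in $\overline{\F}_q^{\,n}$ form an $n$-dimensional $\F_q$-space spanning $\overline{\F}_q^{\,n}$, so $q^n+O_n(q^{n-1})$ of them lie in $U$. Hence Frobenius equidistributes, and (b) follows.
\end{proof}

\begin{corollary}
Let $\nu$ satisfy {\upshape(i)}, and let $\epsilon>0$. There is an irreducible polynomial in $\Z[x]$, solvable by radicals, such that the joint distribution over primes $p$ of its numbers of irreducible factors modulo $p$ of degrees $1,\ldots,K$ is within $\epsilon$ of $\nu$.
\end{corollary}

\begin{proof}
Every finite solvable group is a Galois group over $\Q$, by Shafarevich's theorem \cite[Theorem~9.6.1]{NSW}. Apply Theorem~\ref{T:main} and the Chebotarev density theorem.
\end{proof}

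\subsection{Structure of the paper}

Section~\ref{S:semilinear} builds modules in which the fixed vectors can be switched on and off. The mechanism is that some cosets in a semilinear group are almost exceptional, in the sense of \cite{FGS} that each element of an exceptional coset has exactly one fixed point. Section~\ref{S:affine} uses these modules to prove Theorem~\ref{T:modules} and the case $K=1$ of Theorem~\ref{T:main}. Section~\ref{S:create} adds a large supply of short cycles, and Section~\ref{S:delete} removes the unwanted ones.

From now on, groups and modules are finite, and random elements are uniform. Actions need not be faithful, since passing to the image changes none of the distributions. An \emph{extension} of $H$ is a group equipped with a surjection onto $H$ whose kernel is solvable. We regard cycles of a permutation, including fixed points, as sets.

\section{Semilinear groups}
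\label{S:semilinear}

Let $\ell$ be a prime, and let $f\ge1$. Let $F=\F_{\ell^f}$, let $\sigma$ be its Frobenius automorphism, and let $T$ be the kernel of the norm $F^\times\to\F_\ell^\times$.

\begin{lemma}
\label{L:field}
Let $a\in\F_\ell^\times$ and $u\in\Z/f\Z$, and put $d=\gcd(u,f)$. For $t\in T$, define $\gamma_t(x)=at\,\sigma^u(x)$ on $F$.
\begin{enumerate}[\upshape(a)]
\item If $d=1$, then $\gamma_t$ acts as the scalar $a$ on some $\F_\ell$-line. It has exactly $\ell$ fixed vectors if $a=1$, and no nonzero fixed vector if $a^f\ne1$.
\item If $d>1$ and $t$ is random, then $\gamma_t$ has a nonzero fixed vector with probability at most $2^{1-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed field of $\sigma^u$ is $E=\F_{\ell^d}$. By Hilbert's Theorem~90, $\gamma_t$ has a nonzero fixed vector if and only if $N_{F/E}(at)=1$, and then its fixed vectors form an $E$-line. For $d=1$ this norm is $a^f$. This gives (a), the required line being the one fixed by $t\sigma^u$. In general $N_{F/E}$ maps $T$ onto the kernel of $N_{E/\F_\ell}$, which has order $(\ell^d-1)/(\ell-1)\ge2^{d-1}$. This gives (b).
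\end{proof}

Let a group $H$ act on a finite set $\Delta$. A \emph{labeling of modulus $f$} is an $H$-module $J$ with an $H$-homomorphism $J\to(\Z/f\Z)^\Delta$. We write $j(y)$ for the value at $y\in\Delta$ of the image of $j\in J$. Given $(j,h)\in J\rtimes H$ and a cycle $c$ of $h$ on $\Delta$, put $j(c)=\sum_{y\in c}j(y)$. Call $c$ \emph{open} if $j(c)$ is a unit modulo $f$, and \emph{closed} otherwise.

Given also a character $\varphi\colon H\to\F_\ell^\times$, let $J\rtimes H$ act on $W=F^\Delta$ by
\[
\bigl((j,h)w\bigr)(y)=\varphi(h)\,\sigma^{j(y)}\bigl(w(h^{-1}y)\bigr).
\]
This action normalizes the action of $T^\Delta$ by coordinatewise multiplication. So $W$ is a module for the extension $T^\Delta\rtimes(J\rtimes H)$ of $H$. We denote this module by $W(\Delta,\ell,\varphi)$.

\begin{lemma}
\label{L:module}
Suppose that every prime factor of $f$ exceeds the positive integer $B$. Fix $(j,h)\in J\rtimes H$, and let $g=t\cdot(j,h)$ with $t\in T^\Delta$ random. With probability at least $1-|\Delta|2^{-B}$, the following all hold in $W=W(\Delta,\ell,\varphi)$.
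\begin{enumerate}[\upshape(a)]
\item If $\varphi=1$ and there are exactly $e$ open cycles, then $|W^g|=\ell^e$.
\item If there is no open cycle, or if all open cycles have length $1$ and $\varphi(h)^f\ne1$, then $W^g=0$.
\item If some cycle of length $1$ is open, then $g$ acts as the scalar $\varphi(h)$ on some $\F_\ell$-line.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $W$ is the direct sum of the $g$-stable subspaces $F^c$, where $c$ runs over the cycles of $h$. For $y\in c$, evaluation at $y$ identifies $(F^c)^g$ with the fixed space of $g^{|c|}$ on the coordinate $y$. There $g^{|c|}$ acts as $x\mapsto\varphi(h)^{|c|}\,t'\sigma^{j(c)}(x)$, where $t'$ is a product of Galois conjugates of the $t(z)$ for $z\in c$. In particular $t'$ is uniform in $T$. If $c$ is closed, then $\gcd(j(c),f)>B$, so Lemma~\ref{L:field}(b) shows that $(F^c)^g=0$ with probability at least $1-2^{-B}$. When this happens for every closed cycle, the assertions follow from Lemma~\ref{L:field}(a).
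\end{proof}

We will want only fixed points to be open. This can be arranged when the stabilizers are subnormal.

\begin{lemma}
\label{L:close}
Suppose that all point stabilizers of $H$ on $\Delta$ are subnormal in $H$, and let $B\ge1$. There is a labeling $J_0$, of modulus $f_0$ with all prime factors exceeding $B$, such that
\begin{enumerate}[\upshape(a)]
\item for every $(j,h)\in J_0\rtimes H$, all cycles of length greater than $1$ are closed;
\item for random $j\in J_0$, with probability at least $1-1/B$ all the $j(y)$ are units.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a pair $(h,y)\in H\times\Delta$ with $hy\ne y$, and a prime $r\equiv1\pmod{|H|}$. Let $P=\langle h,H_y\rangle$. Since $H_y$ is a proper subnormal subgroup of $P$, it lies in a proper normal subgroup of $P$. The quotient by that subgroup is cyclic, generated by $h$. So there is a character $\psi\colon P\to\F_r^\times$, trivial on $H_y$, with $\psi(h)\ne1$. Define the $H$-module
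\[
J_{h,y}=\{\,j\in\F_r^\Delta : j(xpy)=\psi(p)\,j(xy)\text{ for all }x\in H\text{ and }p\in P\,\}.
\]
It contains every function supported outside the orbit $Hy$. It also contains the function $py\mapsto\psi(p)$ on $Py$, extended by zero. Hence evaluation at any point of $\Delta$ maps $J_{h,y}$ onto $\F_r$. If $c$ is the cycle of $h$ through $y$, then $h^{|c|}\in H_y$, so every $j\in J_{h,y}$ satisfies
\[
j(c)=j(y)\sum_{i=0}^{|c|-1}\psi(h)^i=0.
\]

By Dirichlet's theorem we can assign distinct primes $r>B$ to the pairs $(h,y)$, so large that $|\Delta|\sum1/r\le1/B$. Let $f_0$ be their product, and let $J_0=\bigoplus J_{h,y}\subset(\Z/f_0\Z)^\Delta$. The displayed identity gives (a). Each $j(y)$ vanishes modulo a given $r$ with probability $1/r$, which gives (b).
\end{proof}

\section{Affine groups}
\label{S:affine}

We build the module of Theorem~\ref{T:modules} one summand at a time. Each new summand should give fixed vectors to a small proportion of the elements, and only to elements that have not been served before. To keep track of the elements not yet served, we cover them by subnormal subgroups.

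A \emph{family} for $H$ is a set $\cL$ of subnormal subgroups of $H$ that is stable under conjugation. Relative to $\cL$, call $h\in H$ \emph{waiting} if it lies in exactly one member of $\cL$, and \emph{finished} if it lies in none.

\begin{proposition}
\label{P:step}
Let $\cL$ be a family for $H$, let $m\ge1$, and let $0<\theta\le1/2$. There exist an extension $H'$ of $H$, a family $\cL'$ for $H'$, and an $H'$-module $W$ such that the following hold for every $h\in H$ and a random lift $h'\in H'$ of $h$.
\begin{enumerate}[\upshape(a)]
\item If $h$ is finished, then with probability at least $1-\theta^2$, the lift $h'$ is finished and $W^{h'}=0$.
\item If $h$ is waiting, then with probability at least $1-\theta-\theta^2$, the lift $h'$ is waiting and $W^{h'}=0$.
\item If $h$ is waiting, then with probability at least $\theta-2\theta^2$, the lift $h'$ is finished and $|W^{h'}|=m$.
\end{enumerate}
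\end{proposition}

\begin{proof}
\textbf{The set.}
Put $b=|H|$. For one representative $L$ of each conjugacy class in $\cL$, take $b/[N_H(L):L]$ copies of $H/L$, and let $\Delta$ be the disjoint union of all these sets. Every point stabilizer belongs to $\cL$, and each $L\in\cL$ is the stabilizer of exactly $b$ points. Let $\Delta_L$ be the set of these points. A finished element has no fixed point in $\Delta$, and a waiting element lying in $L$ has fixed point set $\Delta_L$.

\medskip
\textbf{The labeling.}
Write $m=\ell_1\cdots\ell_s$ as a product of primes, and choose an integer $B$ with
\begin{equation}
\label{E:B}
2/B+s|\Delta|2^{-B}\le\theta^2.
\end{equation}
The product of $1-1/r$ over the primes $r>B$ diverges to $0$, and each factor exceeds $1-1/B$. So there is a nonempty finite set $R$ of such primes for which $\rho=\prod_{r\in R}(1-1/r)$ satisfies
\begin{equation}
\label{E:rho}
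(1-1/B)\,\theta\le b\rho\le\theta.
\end{equation}
Take $J_0$ and $f_0$ from Lemma~\ref{L:close}, with $\max R$ in place of $B$, and put
\[
f=f_0\prod_{r\in R}r,\qquad J=J_0\oplus\bigoplus_{r\in R}(\F_r^2)^\Delta.
\]
Projecting each $\F_r^2$ to its first coordinate and using the Chinese remainder theorem makes $J$ a labeling of modulus $f$.

Call $y\in\Delta$ \emph{live} for $j\in J$ if $j(y)$ is nonzero modulo every $r\in R$. For random $j$, the points are live independently, each with probability $\rho$. By Lemma~\ref{L:close}, every open cycle is a live fixed point, and with probability at least $1-1/B$ every live fixed point is open.

\medskip
\textbf{The module.}
Let $W=\bigoplus_{i=1}^sW(\Delta,\ell_i,1)$, and let $H'=\bigl(\prod_{i=1}^sT_i^\Delta\bigr)\rtimes(J\rtimes H)$. Here $T_i$ is the norm one group for $\ell_i$, and $T_i^\Delta$ acts only on the $i$th summand. Suppose that $(j,h)$ has $e$ open cycles. By Lemma~\ref{L:module}(a), a random lift $h'$ of $(j,h)$ satisfies
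\begin{equation}
\label{E:power}
|W^{h'}|=m^e\quad\text{with probability at least }1-s|\Delta|2^{-B}.
\end{equation}

\medskip
\textbf{The family.}
For $L\in\cL$, let $Z_L=\bigoplus_{r\in R}(\F_r^2)^{\Delta_L}$. Since $L$ fixes $\Delta_L$ pointwise, restricting $j$ to $\Delta_L$ and discarding its $J_0$-component defines a homomorphism
\[
\res_L\colon J\rtimes L\longrightarrow Z_L.
\]
Whether a point of $\Delta_L$ is live depends only on the image in $Z_L$. Call $z\in Z_L$ \emph{dead} if no point of $\Delta_L$ is live for it, and \emph{full} if it has order $\prod_{r\in R}r$. Multiples of dead elements are dead. A full element lies in exactly one cyclic subgroup generated by a full element. A random element of $Z_L$ fails to be full with probability at most $\sum_{r\in R}r^{-2}<1/B$.

Let $\cL'$ consist of the preimages in $H'$ of the groups $\res_L^{-1}(\langle z\rangle)$, for $L\in\cL$ and $z\in Z_L$ full and dead. Each $\res_L^{-1}(\langle z\rangle)$ is normal in $J\rtimes L$, which is subnormal in $J\rtimes H$. These groups are normalized by $J$ and permuted by $H$. Thus $\cL'$ is a family for $H'$.

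\medskip
\textbf{The probabilities.}
If $h$ is finished, then so is every lift, and no cycle is open. Now \eqref{E:power} and \eqref{E:B} give (a).

Let $h$ be waiting, and let $L$ be the member of $\cL$ containing it. A member of $\cL'$ containing $h'$ must come from this $L$. By \eqref{E:rho}, with probability at least $1-b\rho\ge1-\theta$ no point of $\Delta_L$ is live. In that case no cycle is open, and $h'$ is waiting provided that $\res_L(j,h)$ is full. With \eqref{E:power} and \eqref{E:B}, this gives (b).

Exactly one point of $\Delta_L$ is live with probability
\[
b\rho(1-\rho)^{b-1}\ge(1-1/B)\,\theta(1-\theta)\ge\theta-\theta^2-1/B.
\]
In that case $\res_L(j,h)$ is not dead, so $h'$ is finished. Outside an event of probability at most $1/B$, the live point is open, so that $e=1$. With \eqref{E:power} and \eqref{E:B}, this gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:modules}]
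Let $E\ge5$ and $D=E^2$. Any distribution on the positive integers is approximated, for large $E$, by the empirical distribution of a sequence $m_1,\ldots,m_D$. It therefore suffices to come within $5/E$ of this empirical distribution.

Start with $H_0=1$ and $\cL_0=\{H_0\}$, so that the only element is waiting. For $i=1,\ldots,D-E$, apply Proposition~\ref{P:step} to $(H_{i-1},\cL_{i-1})$ with $m=m_i$ and $\theta=\theta_i=1/(D-i+1)$, obtaining $H_i$, $\cL_i$, and $W_i$. Let $H=H_{D-E}$, which is solvable, and let $V=\bigoplus W_i$. For random $h\in H$, let $h_i$ be its image in $H_i$. Given $h_{i-1}$, the element $h_i$ is a random lift of it.

Let $A_i$ be the event that $h_k$ is waiting for $k<i$ and finished for $k\ge i$, that $|W_i^{h_i}|=m_i$, and that $W_k^{h_k}=0$ for $k\ne i$. These events are disjoint, and $|V^h|=m_i$ on $A_i$. We have
\[
\theta_i\prod_{k<i}(1-\theta_k)=\frac1D,\qquad \theta_i<\frac1E,\qquad \sum_k\theta_k^2<\frac1E,
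\]
and $1-\theta-\theta^2\ge(1-\theta)(1-2\theta^2)$ for $\theta\le1/2$. Proposition~\ref{P:step} therefore gives
\[
\Pr(A_i)\ge\frac1D\,(1-2\theta_i)\prod_k(1-2\theta_k^2)\ge\frac{1-4/E}{D}.
\]
The indices $i>D-E$ carry mass $1/E$ in the empirical distribution, so the distance is at most $5/E$.
\end{proof}

\begin{corollary}
\label{C:K=1}
Theorem~\ref{T:main} holds for $K=1$.
\end{corollary}

\begin{proof}
Let $\mu$ be a distribution on $\N$ with mean $\lambda\le1$. After moving a small tail to $0$, we may assume that its support is finite. Choose a large integer $M$ outside the support. Define a distribution $w$ on the positive integers by $w(M)=1-\lambda$ and $w(m)=m\,\mu(m)$ for $m\ne M$. Choose $H$ and $V$ so that the distribution of $|V^h|$ is close to $w$.

The solvable group $V\rtimes H$ acts transitively on $V$. The map $x\mapsto hx+v$ has $|V^h|$ fixed points if $v\in(h-1)V$, and none otherwise. For random $v$, the first case has probability $1/|V^h|$. If $|V^h|$ had distribution exactly $w$, then the distribution of $c_1$ would be obtained from $\mu$ by moving mass $(1-\lambda)/M$ from $0$ to $M$. An error in $w$ causes at most the same error in the distribution of $c_1$.
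\end{proof}

\section{Groups with many short cycles}
\label{S:create}

Assume from now on that $K\ge2$. Say that a permutation is \emph{$M$-rich} if it has at least $M$ cycles of length $k$ for each $k$ with $2\le k\le K$.

\begin{lemma}
\label{L:rich}
For every $M$ and $\epsilon>0$, there is a solvable transitive group in which a random element, with probability at least $1-\epsilon$, is $M$-rich and has exactly one fixed point.
\end{lemma}

\begin{proof}
Let $N=K!$ and $H=(\Z/N\Z)^d$. A random $h\in H$ has order $N$ with probability $\prod_{p\mid N}(1-p^{-d})$; choose $d$ so that this is at least $1-\epsilon/2$. Let $\Delta$ be the disjoint union of the sets $H/L$, where $L$ runs over the cyclic subgroups of order $N$. Take a labeling $J_0$ of modulus $f_0$ from Lemma~\ref{L:close}, with an integer $B>N$ so large that $1/B+K|\Delta|2^{-B}\le\epsilon/2$. It restricts to a labeling on each $H/L$.

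Choose a prime $\ell>KM$ with $\ell\equiv1\pmod N$. For each $L$ and each $k\in\{2,\ldots,K\}$, choose a character $\varphi_{L,k}\colon H\to\F_\ell^\times$ such that $\varphi_{L,k}(L)$ has order $k$. Put
\[
V=\bigoplus_{L,k}W(H/L,\ell,\varphi_{L,k}).
\]
Let $H'$ be the extension of $J_0\rtimes H$ by the product of the groups $T^{H/L}$, one for each summand.

Let $h$ have order $N$, and let $g\in H'$ be a random lift of $h$. If $L\ne\langle h\rangle$, then $h$ has no fixed point on $H/L$, so all its cycles there are closed. If $L=\langle h\rangle$, then $h$ fixes every point of $H/L$, and with probability at least $1-1/B$ these points are all open. For this $L$, the scalar $\varphi_{L,k}(h)$ has order $k$, and $k$ is prime to $f_0$. So Lemma~\ref{L:module}(b),(c) shows that, with probability at least $1-\epsilon/2$, we have $V^g=0$, and for each $k$ there is an $\F_\ell$-line on which $g$ acts as a scalar of order $k$. That line contains $(\ell-1)/k\ge M$ cycles of length $k$.

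When $V^g=0$, every affine map $x\mapsto gx+v$ is conjugate to $g$ by a translation. Hence $V\rtimes H'$, acting on $V$, has the required property.
\end{proof}

\begin{lemma}
\label{L:wreath}
Let $\mu$ be a distribution on $\N$ of mean at most $1$. For every $M$ and $\epsilon>0$, there is a solvable transitive group in which the distribution of $c_1$ is within $\epsilon$ of $\mu$, and a random element is $M$-rich with probability at least $1-\epsilon$.
\end{lemma}

\begin{proof}
By Corollary~\ref{C:K=1}, choose a solvable transitive $G_0$ with $\nu_1(G_0)$ within $\epsilon/2$ of $\mu$. Then take $G_1$ from Lemma~\ref{L:rich}, with parameters $M'$ and $\epsilon/2$, where $M'$ is large in terms of $G_0$, $K$, $M$, and $\epsilon$. Consider $G_0\wr G_1$ in its imprimitive action.

Condition on the image $g_1\in G_1$ of a random element. The return maps on the fibers above distinct cycles of $g_1$ are independent and uniform in $G_0$. If $g_1$ has exactly one fixed point, then $c_1$ has distribution $\nu_1(G_0)$. Above a $k$-cycle of $g_1$ there is a $k$-cycle whenever the return map is the identity, which has probability $1/|G_0|$. So if $g_1$ is $M'$-rich and $M'$ is large enough, then the element is $M$-rich with probability at least $1-\epsilon/2$.
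\end{proof}

\section{Deleting cycles}
\label{S:delete}

Let $G$ act on a finite set $\Omega$. A \emph{selection} assigns to each $g\in G$ a set $S(g)$ of cycles of $g$ on $\Omega$, in such a way that $S(g)$ depends only on $\langle g\rangle$, and $S(xgx^{-1})=xS(g)$ for all $x\in G$. Let $\nu_K(G,S)$ be the joint distribution, for random $g$, of the numbers of cycles of lengths $1,\ldots,K$ in $S(g)$. The next lemma says that we can keep the selected cycles and make all the others long.

\begin{lemma}
\label{L:delete}
Let $G$ be a solvable group acting transitively on $\Omega$, and let $S$ be a selection. For every $\epsilon>0$, there is a solvable transitive group $G'$ with $\nu_K(G')$ within $\epsilon$ of $\nu_K(G,S)$.
\end{lemma}

\begin{proof}
Let $N$ be the exponent of $G$. Replace $G$ by $G\times(\Z/N\Z)^d$ for large $d$, pulling back the action and the selection. We may then assume that a random element has order $N$ with probability at least $1-\epsilon/2$.

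\medskip
\textbf{The group.}
Let $I$ be the set of pairs $(w,y)\in G\times\Omega$ such that $w$ has order $N$ and the cycle of $w$ through $y$ is not in $S(w)$. Let $\Xi=I\times G$, with $G$ acting by left multiplication on the second factor. The map
\[
\Xi\to\Omega,\qquad((w,y),x)\mapsto xy,
\]
is equivariant; let $\Xi_y$ be its fiber above $y$. Call a subset of $\Xi$ \emph{special} if it has the form $\{(w,y)\}\times x\langle w\rangle$ with $(w,y)\in I$ and $x\in G$. The special sets partition $\Xi$ into parts of size $N$, and $G$ permutes them.

Choose a prime $s>K$ with $|\Xi|/s\le\epsilon/4$, and a prime $\ell\equiv1\pmod s$. Let $\mu_s\le\F_\ell^\times$ be the subgroup of order $s$. For $t\in\mu_s^\Xi$ and $C\subset\Xi$, write $t(C)=\prod_{\xi\in C}t(\xi)$. Define
\[
A=\{\,t\in\mu_s^\Xi : t(C)=1\text{ for every special }C\,\},\qquad G'=\F_\ell^\Xi\rtimes(A\rtimes G).
\]
The solvable group $G'$ acts transitively on
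\[
\Omega'=\{\,(y,v) : y\in\Omega,\ v\in\F_\ell^{\Xi_y}\,\}
\]
by $(u,t,g)(y,v)=(gy,v')$, where $v'(\xi)=t(\xi)\,v(g^{-1}\xi)+u(\xi)$ for $\xi\in\Xi_{gy}$.

Fix $g\in G$ of order $N$, and let $g'=(u,t,g)$ with $u$ and $t$ random. We will show that, with probability at least $1-\epsilon/2$, for every $k\le K$ the number $c_k(g')$ equals the number of $k$-cycles in $S(g)$. This will prove the lemma.

\medskip
\textbf{Cycles on $\Xi$.}
We claim that a cycle $c$ of $g$ on $\Omega$ is the image of a special cycle of $g$ on $\Xi$ if and only if $c\notin S(g)$. If $\{(w,y)\}\times x\langle w\rangle$ is a cycle of $g$, then $\langle g\rangle=x\langle w\rangle x^{-1}$. Its image is the translate by $x$ of a cycle not in $S(w)$, so it is not in $S(g)$. Conversely, if $y\in c\notin S(g)$, then $\{(g,y)\}\times\langle g\rangle$ is a special cycle with image $c$.

Let $C$ be a cycle of $g$ on $\Xi$ that is not special. Since $|C|=N$, some special set contains a point in $C$ and a point outside $C$. Giving these two points the values $\zeta$ and $\zeta^{-1}$, and all other points the value $1$, shows that $t\mapsto t(C)$ maps $A$ onto $\mu_s$. So $t(C)\ne1$ with probability $1-1/s$.

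Let $C$ be a special cycle. Since $t(C)=1$, we can choose $a_\xi\in\F_\ell^\times$ for $\xi\in C$, depending on $t$, with $a_\xi\,t(\xi)=a_{g^{-1}\xi}$. The sum $u_C=\sum_{\xi\in C}a_\xi\,u(\xi)$ is nonzero with probability $1-1/\ell$.

Since $\ell>s$, with probability at least $1-\epsilon/2$ we have $t(C)\ne1$ for all nonspecial cycles $C$ and $u_C\ne0$ for all special cycles $C$. Assume that this is so.

\medskip
\textbf{Cycles on $\Omega'$.}
A cycle of $g'$ of length at most $K$ lies above a cycle $c$ of $g$ of length $k\le K$. Fix such a $c$ and a point $y\in c$. The element $(g')^k$ acts as an affine map on the fiber $\F_\ell^{\Xi_y}$, and its cycles of length $e$ correspond to the cycles of $g'$ above $c$ of length $ke$.

Suppose that $c\in S(g)$. Then no cycle $C$ above $c$ is special. The linear part of $(g')^k$ is a monomial matrix whose cycles are the sets $C\cap\Xi_y$, with cycle products $t(C)$. Each $t(C)$ has order $s$, so every eigenvalue has order divisible by $s>K$. Hence each of the first $K$ powers of this affine map has a unique fixed point. Thus there is exactly one cycle of $g'$ of length at most $K$ above $c$, and its length is $k$.

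Suppose that $c\notin S(g)$, and choose a special cycle $C$ above $c$. For points $(z,v)\in\Omega'$ with $z\in c$, define
\[
\Lambda(z,v)=\sum_{\xi\in C\cap\Xi_z}a_\xi\,v(\xi).
\]
Applying $g'$ to $(z,v)$ increases $\Lambda$ by $\sum_{\xi\in C\cap\Xi_{gz}}a_\xi\,u(\xi)$. So applying $(g')^k$ increases $\Lambda$ by $u_C\ne0$. Every cycle of $g'$ above $c$ therefore has length divisible by $\ell$, and $\ell>K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\nu$ satisfy (i), and let $\epsilon>0$. After moving a small tail to the origin, we may assume that $\nu$ is supported on $\{0,\ldots,M\}^K$ for some $M$. Let $\mu$ be its first marginal. Take a solvable group $G$, transitive on a set $\Omega$, from Lemma~\ref{L:wreath}. We want to select the right number of cycles of each length. To do this invariantly, we attach random tags to the cycles.

Let $r$ be a large prime, and let
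\[
\widetilde G=\bigl((\F_r^2)^\Omega\rtimes G\bigr)\times\F_r^2
\]
act on $\Omega$ through $G$. For $\tilde g=(j,g,z)$ and a cycle $c$ of $g$, put $j(c)=\sum_{y\in c}j(y)\in\F_r^2$. Call $\tilde g$ \emph{good} if $g$ is $M$-rich, $z\ne0$, and the vectors $j(c)$ are nonzero and span distinct lines. Given $g$, the vectors $z$ and $j(c)$ are independent and uniform. So for large $r$, a random $\tilde g$ is good with probability at least $1-2\epsilon$.

Fix a total order on the $r+1$ lines in $\F_r^2$. For each $a\in\N$, choose a map $\beta_a$ from the set of lines to $\{0,\ldots,M\}^{K-1}$. For large $r$ we can do this so that, whenever $\mu(a)>0$, the image under $\beta_a$ of a random line has distribution within $\epsilon$ of the conditional distribution of the last $K-1$ coordinates under $\nu$, given that the first is $a$.

If $\tilde g$ is not good, let $S(\tilde g)=\emptyset$. If it is good, write $\beta_{c_1(g)}(\F_rz)=(b_2,\ldots,b_K)$. Let $S(\tilde g)$ consist of all fixed points of $g$ together with, for each $k\in\{2,\ldots,K\}$, the $b_k$ cycles $c$ of length $k$ whose lines $\F_r\,j(c)$ come first.

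This is a selection. Indeed, conjugation fixes $z$ and transports each cycle together with its vector $j(c)$. Any other generator of $\langle\tilde g\rangle$ is $\tilde g^e$ for some $e$ prime to $|\widetilde G|$. It has the same cycles, and its vectors are $ez$ and $e\,j(c)$, which span the same lines.

The distribution of $c_1(g)$ is within $\epsilon$ of $\mu$, and for $z\ne0$ the line $\F_rz$ is uniform and independent of $g$. Hence $\nu_K(\widetilde G,S)$ is within $4\epsilon$ of $\nu$. Lemma~\ref{L:delete} now gives a solvable transitive group $G'$ with $\nu_K(G')$ within $5\epsilon$ of $\nu$. This proves (i)$\Rightarrow$(iii), and with it the theorem.
\end{proof}

\begin{thebibliography}{NSW08}

\bibitem[BDF+93]{Bos}
N.~Boston, W.~Dabrowski, T.~Foguel, P.~J. Gies, D.~A. Jackson, J.~Leavitt, and D.~T. Ose,
\emph{The proportion of fixed-point-free elements of a transitive permutation group},
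Comm. Algebra \textbf{21} (1993), no.~9, 3259--3275.

\bibitem[DFG08]{DFG}
P.~Diaconis, J.~Fulman, and R.~Guralnick,
\emph{On fixed points of permutations},
J. Algebraic Combin. \textbf{28} (2008), 189--218.

\bibitem[DT24]{DT}
P.~Diaconis and N.~Tung,
\emph{Poisson approximation for large permutation groups},
arXiv:2408.06611.

\bibitem[FGS93]{FGS}
M.~D. Fried, R.~Guralnick, and J.~Saxl,
\emph{Schur covers and Carlitz's conjecture},
Israel J. Math. \textbf{82} (1993), 157--225.

\bibitem[Gon44]{Gon}
V.~Goncharov,
\emph{Du domaine de l'analyse combinatoire},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{8} (1944), 3--48.

\bibitem[Har26]{Har}
S.~Harper,
\emph{Permutation groups, derangements and connections},
arXiv:2611.21894.

\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt, and K.~Wingberg,
\emph{Cohomology of number fields}, 2nd ed.,
Grundlehren Math. Wiss., vol.~323, Springer, Berlin, 2008.

\bibitem[PS21]{PS}
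B.~Poonen and K.~Slavov,
\emph{The proportion of derangements characterizes the symmetric and alternating groups},
arXiv preprint, 2021.

\end{thebibliography}

\end{document}
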